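\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cG}{\mathcal G}
\newcommand{\pr}{\mathbb P}

\title{Independent sets and minimum degree:\\ a proof by one double count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Law and McDiarmid that $K_{d,n-d}$ has
the most independent sets of each size $k\ge3$ among $n$-vertex graphs with
minimum degree at least $d$, together with their strict inequality for sizes
$2$ and $4$ combined. The proof consists of a vertex deletion and one double
count, and treats all $k$ alike. It replaces their hypothesis that
$d=o(n^{1/3})$ and $n$ is large by $n\ge\max\{2d,d+6\}$.
\end{abstract}

For a graph $G$, write $i_k(G)$ for the number of independent sets with $k$
vertices, $i(G)$ for the total number of independent sets, and $\alpha(G)$ for
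the largest size of one. Let $\cG_n(d)$ consist of the $n$-vertex graphs in
which every degree is at least $d$. We identify isomorphic graphs.

Galvin~\cite{Gal} showed that $K_{d,n-d}$ maximizes $i(G)$ over $\cG_n(d)$ when
$n$ is large in terms of $d$, and raised the corresponding question for
$i_k(G)$; see also~\cite{EG}. The main theorem of Law and
McDiarmid~\cite[Theorem~1]{LM} answers it: they prove both parts of the
following statement for $1\le d=o(n^{1/3})$ and $n$ sufficiently large.

\begin{theorem}\label{T:main}
Let $d\ge0$ and $n\ge2d$, and let $G\in\cG_n(d)$.
\begin{itemize}
\item[(a)] For every $k\ge3$ we have $i_k(G)\le i_k(K_{d,n-d})$.
\item[(b)] If $n\ge d+6$ and $G\ne K_{d,n-d}$, then
\[ i_2(G)+i_4(G)<i_2(K_{d,n-d})+i_4(K_{d,n-d}), \]
and hence $i(G)<i(K_{d,n-d})$.
\end{itemize}
\end{theorem}

Part (a) has several later proofs. Alexander and Mink~\cite{AM} obtained it for
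$n\ge(d+1)(d+2)/3$, and Gan, Loh and Sudakov~\cite{GLS} for all $n\ge2d$. Like
\cite{LM}, these papers settle $k=3$ by Goodman's formula~\cite{Goo} and then
need a second argument for larger $k$: an induction on $k$ in~\cite{AM}, and
the Kruskal--Katona theorem in~\cite{GLS}. Chase~\cite{Cha} found the maximum
of $i_k$ also for $n<2d$, by repeatedly removing a well-chosen closed
neighbourhood from the complement, and Chao and Dong~\cite{CD} simplified this
method and made it work for all $k\ge3$ at once. For the inequality on
$i_2+i_4$ we know of no earlier proof except that in~\cite{LM}.

Our argument also shortens the route to the second theorem of~\cite{LM}. Let
$X(G)$ be the size of a uniformly random independent set of $G$, and form
$K^*_{d,n-d}$ from $K_{d,n-d}$ by making the side of size $d$ a clique.

\begin{theorem}[Law and McDiarmid]\label{T:random}
Suppose that $1\le d=d(n)=o(n^{1/3})$ and $n$ is sufficiently large. If
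$G\in\cG_n(d)$ and $G\ne K^*_{d,n-d}$, then
\[ \pr(X(G)\ge t)<\pr(X(K^*_{d,n-d})\ge t) \]
for $3\le t\le n-d$. When $\alpha(G)<n-d$, the same is true for $t=1,2$.
\end{theorem}

To prove Theorem~\ref{T:main} we delete vertices of degree at least $n-d$, as
in~\cite{AM,GLS}, and then apply one lemma, which bounds $i_k(G)$ in terms of
the degrees. For $k=3$ the lemma is Goodman's formula with the triangles
discarded. For general $k$ it is implicit in the work of Chao and
Dong~\cite{CD}, and the comparison on $(k+1)$-sets in its proof is theirs, in
complementary form. Our contribution is to use that comparison directly in
place of Goodman's formula. This removes the passage from $k=3$ to larger $k$
in~\cite{LM,AM,GLS}, and the selection and removal of neighbourhoods
in~\cite{Cha,CD}. It also leaves an explicit margin, inequality~\eqref{E:gap}
below, from which (b) can be read off. No outside result is used.

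For given $n$ and $k$, and integers $0\le x\le n-1$, put
\[ g(x)=\binom{x}{k}+\binom{n-1-x}{k}. \]

\begin{lemma}\label{L:count}
If $G$ has $n$ vertices and $k\ge3$, then
\[ (n-k)\,i_k(G)\le\sum_{v\in V(G)}g(\deg v). \]
\end{lemma}

\begin{proof}
Consider pairs $(T,v)$, where $T$ is a set of $k+1$ vertices and $v\in T$. Call
$v$ a \emph{cover} of $T$ if $T\setminus\{v\}$ is independent, and
\emph{extreme} in $T$ if $v$ is adjacent to all or to none of
$T\setminus\{v\}$. The left side counts the pairs in which $v$ is a cover, and
the right side those in which $v$ is extreme. So it is enough that each $T$ has
at least as many extreme vertices as covers.

If $T$ spans no edge, all its vertices are extreme. If it spans one edge, it
has two covers, and the other $k-1\ge2$ vertices are extreme. If it spans two
or more edges, it has at most one cover. Such a cover is either extreme itself
or has a non-neighbour in $T$, which is then isolated in $T$ and so extreme.
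\end{proof}

This lemma is all that the main theorem needs.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $m=n-d$ and use induction on $d$, for $0\le d\le m$. For
$G\in\cG_{m+d}(d)$ and $k\ge2$ put
\[ D_k(G)=i_k(K_{d,m})-i_k(G)=\binom mk+\binom dk-i_k(G). \]
In particular $D_2(G)=e(G)-dm$, where $e(G)$ is the number of edges. If $d=0$
or $\alpha(G)\ge m$, then $G$ contains $K_{d,m}$ as a spanning subgraph, so
every $D_k(G)\ge0$, and $D_2(G)>0$ unless $G=K_{d,m}$. Assume therefore that
$d\ge1$ and $\alpha(G)<m$.

Suppose first that some vertex $v$ has degree at least $m$. It has at most
$d-1$ non-neighbours, so it lies in at most
$\binom{d-1}{k-1}=\binom dk-\binom{d-1}k$ independent $k$-sets. Thus
\begin{equation}\label{E:delete}
 D_k(G)\ge D_k(G-v)\qquad(k\ge2).
\end{equation}
Here $G-v\in\cG_{n-1}(d-1)$, and $G-v\ne K_{d-1,m}$ because $\alpha(G)<m$, so
induction applies.

Otherwise all degrees lie between $d$ and $m-1$. Let $3\le k<n$; for larger $k$
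we have $i_k(G)=0$. The sequence $g$ is convex and $g(d)=g(m-1)$, so
Lemma~\ref{L:count} gives
\[ (n-k)\,i_k(G)\le n\,g(d). \]
On the other hand,
\[ (n-k)\,i_k(K_{d,m})=\sum_v i_k(K_{d,m}-v)=m\,g(d)+d\,g(m). \]
Subtracting, we obtain
\begin{equation}\label{E:gap}
 (n-k)D_k(G)\ge d\,\bigl(g(m)-g(d)\bigr)
 =d\left[\binom{m-1}{k-1}-\binom{d-1}{k-1}\right]\ge0,
\end{equation}
which proves (a).

For (b), let $m\ge6$. Since $e(G)\ge dn/2$, we have $2D_2(G)\ge-d(m-d)$. With
sums over $d-1\le j\le m-2$, we have
$\binom{m-1}3-\binom{d-1}3=\sum\binom j2$ and $(m-d)(n-4)=\sum(2j-1)$.
So~\eqref{E:gap} with $k=4$ yields
\[ 2(n-4)\bigl(D_2(G)+D_4(G)\bigr)\ge d\sum_{j=d-1}^{m-2}(j^2-3j+1)>0, \]
as the last term of the sum is at least $5$, and the only possible negative
terms are $-1$ at $j=1$ and $j=2$. Finally, $i_0=1$ and $i_1=n$ for both
graphs, so summing over all sizes gives $i(G)<i(K_{d,m})$.
\end{proof}

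For Theorem~\ref{T:random} we record what the same induction says about $k=3$.
This takes the place of the case analysis of $i_3$ in~\cite{LM}. We keep the
notation $m=n-d$ and $D_k$.

\begin{lemma}\label{L:three}
Let $m\ge4$ and $0\le d\le m$. If $G\in\cG_n(d)$ and $\alpha(G)<m$, then
$D_3(G)\ge(m-1)/2$.
\end{lemma}

\begin{proof}
If $d=0$, then $G$ has an edge, which lies in $m-2$ triples, so
$D_3(G)\ge m-2$. Let $d\ge1$. If some degree is at least $m$,
use~\eqref{E:delete} and induction. If not, then $d\le m-1$,
and~\eqref{E:gap} gives $D_3(G)\ge d(m-d)/2\ge(m-1)/2$.
\end{proof}

The remaining steps follow the ideas of~\cite{LM}.

\begin{proof}[Proof of Theorem~\ref{T:random}]
Write $K^*=K^*_{d,m}$, $x_k=i_k(G)$ and $z_k=i_k(K^*)$. Then $x_0=z_0=1$,
$x_1=z_1=n$, and $z_k=\binom mk$ for $k\ge2$. For $0\le k\le m$ let
$r_k=x_k/z_k$. Notation such as $x_{<t}$ stands for the sum over the indicated
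indices.

Suppose that $\alpha(G)<m$. Since $\binom d3=o(m)$, Lemma~\ref{L:three} gives
$x_3\le z_3-1$. An independent $k$-set with $1\le k\le m$ can be extended by a
vertex in at most $m-k$ ways, so $(k+1)x_{k+1}\le(m-k)x_k$. Hence
$r_2\ge r_3\ge\dots\ge r_m$, while $r_0=r_1=1>r_3$. For $3\le t\le m$ it
follows that $x_{<t}>r_tz_{<t}$ and $x_{\ge t}\le r_tz_{\ge t}$. Thus
$x_{\ge t}/x_{<t}<z_{\ge t}/z_{<t}$, which is the required inequality. For
$t=1,2$ we have $x_{<t}=z_{<t}$, so we need only $i(G)<i(K^*)$. This holds
because $x_k\le z_k$ for all $k\ne2$, and for large $n$
\[ z_5-x_5\ge(1-r_3)z_5\ge\frac{z_5}{z_3}=\frac{(m-3)(m-4)}{20}>dn\ge x_2-z_2. \]

Now suppose that $\alpha(G)=m$. Then $G$ arises from $K^*$ by removing at least
one edge of the $d$-clique. This creates at most $2^d$ new independent sets,
all of size at most $d$ and at least one of size $2$. For $d<t\le m$ we have
$x_{\ge t}=z_{\ge t}>0$ and $i(G)>i(K^*)$, which suffices. For $3\le t\le d$,
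\[ \pr(X(G)<t)\ge\frac{z_{<t}+1}{i(K^*)+2^d}>\frac{z_{<t}}{i(K^*)}
   =\pr(X(K^*)<t), \]
since $2^dz_{<t}\le(2n)^d<2^m\le i(K^*)$ for large $n$.
\end{proof}

We close by noting that Theorem~\ref{T:main}(b) needs some lower bound on
$n-d$: the value of $i_2+i_4$ is $9$ for the $6$-cycle and $8$ for $K_{2,4}$.
However, in the last case of the proof $D_3(G)\ge d(m-d)/2\ge-D_2(G)$, so the
same induction shows that $D_2(G)+D_3(G)\ge0$ whenever $n\ge2d$. With
Theorem~\ref{T:main}(a), this gives $i(G)\le i(K_{d,n-d})$ throughout that
range, as conjectured by Galvin~\cite{Gal} and first proved by Cutler and
Radcliffe~\cite{CR}.

\end{document}
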